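\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\begin{frontmatter}

\title{Singular Trudinger-Moser inequalities in dimension two via comparison of Green functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the improved singular Trudinger-Moser inequalities of Yang and Zhu (J. Funct. Anal. 2017) and of the existence of their extremal functions, including the case of higher eigenvalues. No blow-up analysis is used. By convexity, a pointwise inequality between two Green functions near the origin gives an inequality between the corresponding exponential integrals. This reduces the upper bound to an elementary estimate on a disc. The strict lower bound follows from Jensen's inequality.
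\end{abstract}

\end{frontmatter}

\section{Introduction}

Throughout, $\Omega\subset\mathbb{R}^2$ is a smooth bounded domain containing the origin, $\B_r$ is the disc of radius $r$ centered at the origin, and $\|\cdot\|_p$ is the $L^p$-norm. For $0\le\beta<1$ one has
\begin{equation}\label{AS}
\sup_{u\in W_0^{1,2}(\Omega),\,\|\nabla u\|_2\le1}\int_\Omega\frac{e^{4\pi(1-\beta)u^2}}{|x|^{2\beta}}dx<+\infty .
\end{equation}
The case $\beta=0$ is the inequality of Trudinger \cite{Tru} and Moser \cite{Mos}, and the singular case is due to Adimurthi and Sandeep \cite{AS}. Extremal functions were found for $\beta=0$ by Carleson and Chang \cite{CC} on a disc and by Flucher \cite{Flu} on general domains. Csat\'o and Roy \cite{CR} treated $\beta>0$, and gave a simpler argument for simply connected domains in \cite{CR2}.

Following work of Adimurthi and Druet \cite{AD}, Tintarev \cite{Tin} showed for $\beta=0$ that $\|\nabla u\|_2$ may be replaced by
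$$\|u\|_{1,\alpha}=\left(\|\nabla u\|_2^2-\alpha\|u\|_2^2\right)^{1/2}$$
when $\alpha$ is below the first Dirichlet eigenvalue. Yang \cite{Yang} obtained extremal functions and allowed higher eigenvalues. Yang and Zhu \cite{YZ} then settled the singular case.

To state their results, let $\lambda_1(\Omega)<\lambda_2(\Omega)<\cdots$ be the distinct Dirichlet eigenvalues of $-\Delta$. Let $E_\ell$ be the sum of the first $\ell$ eigenspaces, with $E_0=\{0\}$, and put
$$E_\ell^\perp=\Big\{u\in W_0^{1,2}(\Omega):\int_\Omega uv\,dx=0\ \text{ for all }v\in E_\ell\Big\}.$$
Our goal is a simple proof of the following two theorems.

\begin{theorem}\label{Thm1}
If $0<\beta<1$, $\ell\ge0$ and $\alpha<\lambda_{\ell+1}(\Omega)$, then
$$\sup_{u\in E_\ell^\perp,\,\|u\|_{1,\alpha}\le1}\int_\Omega\frac{e^{4\pi(1-\beta)u^2}}{|x|^{2\beta}}dx<+\infty .$$
\end{theorem}

\begin{theorem}\label{Thm2}
If in addition $0<\gamma\le4\pi(1-\beta)$, then
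$$\sup_{u\in E_\ell^\perp,\,\|u\|_{1,\alpha}\le1}\int_\Omega\frac{e^{\gamma u^2}}{|x|^{2\beta}}dx$$
is attained at some $u_0\in E_\ell^\perp\cap C^1_{\rm loc}(\overline\Omega\setminus\{0\})\cap C^0(\overline\Omega)$ with $\|u_0\|_{1,\alpha}=1$.
\end{theorem}

For $\ell=0$ these are Theorems 1 and 2 of \cite{YZ}, and for $\ell\ge1$ they are Theorems 3 and 4 there. The values $\gamma\le0$, formally allowed in \cite{YZ}, are trivial. If $\gamma=0$, any normalized eigenfunction in $E_\ell^\perp$ is a maximizer. If $\gamma<0$, the only maximizer is $0$, so the normalization has to be dropped.

The proof in \cite{YZ} studies the blow-up of subcritical maximizers. It needs two classification theorems for Liouville equations, a truncation lemma, convergence to a Green function, a capacity estimate and glued test functions, which must be corrected when $\ell\ge1$. Iula and Mancini \cite{IM} simplified the concentration estimate on the disc by means of Onofri's inequality \cite{Ono}, but they use blow-up analysis on general domains and surfaces, as does Nguyen \cite{Ngu} in higher dimensions. Recently Li and Sun \cite{LS} gave a new proof of the existence of extremals for the classical inequality on balls, based on a dual form of Moser's one-dimensional problem.

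We keep the scheme of Carleson and Chang: bound the functional along concentrating sequences, then exceed that bound. The main simplification is Lemma \ref{compare}. It passes from $(E_\ell^\perp,\|\cdot\|_{1,\alpha})$ to the Dirichlet norm on a disc by the Cauchy-Schwarz inequality and convexity, and it replaces both the blow-up analysis and the capacity estimate. Our test functions are Green potentials, so they lie in $E_\ell^\perp$ from the start and need no gluing. All $\ell$ and $\alpha$ are treated at once. Besides basic facts on Sobolev spaces and the Dirichlet Laplacian, we use only Schwarz symmetrization and linear $W^{2,p}$ estimates. Even (\ref{AS}) is proved along the way.

Several ingredients are borrowed. Lemma \ref{onofri} and the splitting of the half-line in Proposition \ref{disc} go back to \cite{CC} (see also \cite[Section 2]{IM}), and Lemma \ref{lions} is a form of Lions' lemma \cite{Lio}. Estimates of kernels have been used to prove exponential inequalities since Adams \cite{Ada}. The linearization in Lemma \ref{compare} is the one behind Toland's duality \cite{Tol}, and the statement resembles Kahane's comparison of Gaussian fields \cite{Kah}. Our use of Jensen's inequality is the entropy duality of \cite{Bec,CL}, which also appears in \cite{LS}; we apply it to the same bubble as in \cite{YZ}.

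Section 2 contains the whole proof. The upper bound and Theorem \ref{Thm1} occupy Sections 2.1--2.5, and Theorem \ref{Thm2} is obtained in Section 2.6.

\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}

We write
$$a=1-\beta,\qquad\kappa=4\pi a,\qquad d\mu=|x|^{-2\beta}dx,\qquad\text{so that}\quad\mu(\B_r)=\frac\pi a r^{2a}.$$
On $H=E_\ell^\perp$ we have $\|\nabla u\|_2^2\ge\lambda_{\ell+1}(\Omega)\|u\|_2^2$. Hence $\|\cdot\|_{1,\alpha}$ is a Hilbert norm on $H$, equivalent to the Dirichlet norm. Let $\langle\cdot,\cdot\rangle$ be its inner product and $U$ its closed unit ball. For $0<\gamma\le\kappa$ set
$$J_\gamma(u)=\int_\Omega e^{\gamma u^2}d\mu,\qquad S_\gamma=\sup_UJ_\gamma\in(\mu(\Omega),+\infty].$$

\subsection{An estimate on discs}

We begin with the radial form of Onofri's inequality on a disc.

\begin{lemma}\label{onofri}
If $g$ is locally absolutely continuous on $[0,\infty)$, $g(0)=0$ and $g'\in L^2$, then
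$$\int_0^\infty e^{2g(t)-t}dt\le\exp\Big(1+\int_0^\infty g'^2dt\Big).$$
\end{lemma}

\begin{proof}
Call the left side $Z$, and put $p=e^{2g-t}/Z$ and $y(t)=\int_t^\infty p\,ds$. Since $g=O(\sqrt t)$, $Z$ is finite and $p,y$ decay exponentially. Integration by parts gives $\int g'y=\int gp$ and $\int tp=\int y$. As $2g=\log Z+t+\log p$, we get
$$\int_0^\infty g'^2dt\ge\int_0^\infty(2g'y-y^2)\,dt=\log Z+\int_0^\infty\big(p\log p+y(1-y)\big)dt .$$
Now $p\log p+q\ge p(1+\log q)$ for all $p,q>0$, and $p\,dt=-dy$. So the last integral is at least $\int_0^1\big(1+\log(y(1-y))\big)dy=-1$.
\end{proof}

\begin{proposition}\label{disc}
Let $0\le\beta<1$, $0<\delta\le R$ and $0<\theta<1$. If $v\in W_0^{1,2}(\B_R)$ and $\|\nabla v\|_2\le1$, then
\begin{equation}\label{disc-est}
\int_{\B_\delta}e^{\kappa v^2}d\mu\le\frac\pi aR^{2a}\left(\frac e\theta+\frac{(\delta/R)^{2a(1-\theta)}}{1-\theta}\right).
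\end{equation}
\end{proposition}

\begin{proof}
Replace $v$ by the symmetric decreasing rearrangement of $|v|$. By the P\'olya-Szeg\H{o} inequality, $\|\nabla v\|_2$ does not increase. By the Hardy-Littlewood inequality, the left side of (\ref{disc-est}) does not decrease, because the weight $|x|^{-2\beta}\mathbf 1_{\B_\delta}$ is radial and nonincreasing (see \cite{LL} for both inequalities). So we may assume that $v$ is radial. Put $|x|^{2a}=R^{2a}e^{-t}$ and $f(t)=\sqrt\kappa\,v(x)$. Then $f(0)=0$, $\int_0^\infty f'^2dt\le1$, and
$$\int_{\B_\delta}e^{\kappa v^2}d\mu=\frac\pi aR^{2a}\int_L^\infty e^{f^2-t}dt,\qquad L=2a\log\frac R\delta .$$
Choose $\tau$ with $\int_0^\tau f'^2dt=\theta$, and let $\tau=\infty$ if there is none. For $t<\tau$ the Cauchy-Schwarz inequality gives $f(t)^2\le\theta t$. These $t$ therefore contribute at most $e^{-(1-\theta)L}/(1-\theta)$ to the last integral.

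If $\tau<\infty$, write $f(\tau+s)=c+h(s)$ with $c=f(\tau)$. Then $c^2\le\theta\tau$, $\int_0^\infty h'^2ds\le1-\theta$ and $h(s)^2\le(1-\theta)s$. Lemma \ref{onofri} with $g(t)=c\,h(t/\theta)$ gives
$$\int_\tau^\infty e^{f^2-t}dt\le e^{c^2-\tau}\int_0^\infty e^{2ch(s)-\theta s}ds
\le\frac1\theta\exp\Big(c^2-\tau+1+\frac{1-\theta}\theta c^2\Big)\le\frac e\theta .$$
Adding the two contributions proves (\ref{disc-est}).
\end{proof}

Taking $\delta=R$ with $\Omega\subset\B_R$, we obtain (\ref{AS}).

\subsection{Maximizing sequences}

\begin{lemma}\label{lions}
Let $0\le b<1$ and $\gamma>0$. Suppose that $u_n,u\in W_0^{1,2}(\Omega)$, $u_n\to u$ a.e., and
$$\gamma\limsup_{n\to\infty}\|\nabla(u_n-u)\|_2^2<4\pi(1-b).$$
Then $e^{\gamma u^2}\in L^1(\Omega,|x|^{-2b}dx)$, and $e^{\gamma u_n^2}\to e^{\gamma u^2}$ in this space.
\end{lemma}

\begin{proof}
Choose $\varphi\in C_0^\infty(\Omega)$ close to $u$ and $p>1$ close to $1$, so that $p^2\gamma\|\nabla(u_n-\varphi)\|_2^2\le4\pi(1-b)$ for large $n$. Since $\varphi$ is bounded, $u_n^2\le p(u_n-\varphi)^2+C$. By (\ref{AS}), $e^{\gamma u_n^2}$ is bounded in $L^p(\Omega,|x|^{-2b}dx)$ for large $n$, and Vitali's theorem applies.
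\end{proof}

The case $u_n=u$, $b=0$ shows that $e^{u^2}\in L^q(\Omega)$ for all $q<\infty$. Consequently,
\begin{equation}\label{Lp}
|x|^{-2\beta}ue^{\gamma u^2}\in L^p(\Omega)\qquad\text{for all }u\in W_0^{1,2}(\Omega),\ \gamma>0,\ 1<p<1/\beta .
\end{equation}
For $\B_\delta\subset\Omega$ define the nondecreasing function
$$\omega(\delta)=\sup_{u\in U}\int_{\B_\delta}e^{\kappa u^2}d\mu .$$

\begin{proposition}\label{alt}
Let $0<\gamma\le\kappa$. Either $S_\gamma$ is finite and attained, or $\gamma=\kappa$ and
$$S_\kappa\le\mu(\Omega)+\lim_{\delta\to0}\omega(\delta).$$
\end{proposition}

\begin{proof}
Take $u_n\in U$ with $J_\gamma(u_n)\to S_\gamma$. Along a subsequence, $u_n\to u_0\in U$ weakly in $H$, strongly in $L^2(\Omega)$ and a.e. Thus
$$\limsup_{n\to\infty}\|\nabla(u_n-u_0)\|_2^2=\limsup_{n\to\infty}\|u_n-u_0\|_{1,\alpha}^2\le1-\|u_0\|_{1,\alpha}^2 .$$
If $\gamma<\kappa$ or $u_0\ne0$, Lemma \ref{lions} with $b=\beta$ gives $S_\gamma=J_\gamma(u_0)<\infty$. If $\gamma=\kappa$ and $u_0=0$, the lemma still applies with $b=0$, because $\kappa<4\pi$. Then $e^{\kappa u_n^2}\to1$ in $L^1(\Omega,dx)$. The weight is bounded outside $\B_\delta$, so $S_\kappa\le\mu(\Omega\setminus\B_\delta)+\omega(\delta)$ for every small $\delta$.
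\end{proof}

\subsection{The Green function}

For $\rho\in L^p(\Omega)$ with $p>1$, the Riesz representation theorem defines $T\rho\in H$ by
\begin{equation}\label{T}
\langle T\rho,u\rangle=\int_\Omega\rho u\,dx\qquad\text{for all }u\in H .
\end{equation}

\begin{lemma}\label{green}
There are a kernel $G$ and a constant $A$ such that $T\rho(x)=\int_\Omega G(x,y)\rho(y)dy$ and
\begin{equation}\label{G}
G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+A+O\big(|x|^{1/2}+|y|^{1/2}\big)\qquad\text{as }(x,y)\to(0,0).
\end{equation}
\end{lemma}

\begin{proof}
Let $K$ be the inverse of the Dirichlet Laplacian of $\Omega$, so that $K\rho(x)=\int_\Omega g_x\rho\,dy$, where $g_x$ is the usual Green function with pole $x$. The function $g_x(y)+\frac1{2\pi}\log|x-y|$ is smooth near $(0,0)$. Since $K$ is bounded from $L^2(\Omega)$ to $W^{2,2}(\Omega)\subset C^{0,1/2}(\overline\Omega)$, we have
\begin{equation}\label{holder}
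\|g_x\|_2\le C,\qquad\|g_x-g_y\|_2\le C|x-y|^{1/2}.
\end{equation}
Let $(\psi_j)$ be an orthonormal basis of $L^2(\Omega)$ consisting of Dirichlet eigenfunctions, $-\Delta\psi_j=\sigma_j\psi_j$. By (\ref{T}), $T$ multiplies the coefficient $\int_\Omega\rho\psi_jdx$ by $1/(\sigma_j-\alpha)$ if $\psi_j\in H$, and by $0$ if $\psi_j\in E_\ell$. The operator $K$ multiplies it by $1/\sigma_j$. Hence $T=K+KMK$, where $M$ is the bounded operator on $L^2(\Omega)$ given by
$$M\psi_j=\frac{\alpha\sigma_j}{\sigma_j-\alpha}\psi_j\quad(\psi_j\in H),\qquad M\psi_j=-\sigma_j\psi_j\quad(\psi_j\in E_\ell).$$
So $T$ has the kernel $G(x,y)=g_x(y)+(g_x,Mg_y)_{L^2}$, and (\ref{G}) follows from (\ref{holder}).
\end{proof}

From (\ref{T}) and from $T=K+KMK$ we also obtain
\begin{gather}
\|T\rho\|_{1,\alpha}^2=\iint G(x,y)\rho(x)\rho(y)\,dxdy,\label{energy}\\
-\Delta T\rho=\rho+\alpha T\rho-\sum_{\psi_j\in E_\ell}\Big(\int_\Omega\rho\psi_jdx\Big)\psi_j .\label{pde}
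\end{gather}

\subsection{An upper bound}

In complex notation, the Dirichlet Green function of $-\Delta$ on $\B_R$ is
$$G_R(x,y)=\frac1{2\pi}\log\frac{|R^2-x\bar y|}{R\,|x-y|}.$$
The next lemma is the main step.

\begin{lemma}\label{compare}
Suppose that $\B_\delta\subset\Omega\cap\B_R$ and that $0\le G\le G_R$ on $\B_\delta\times\B_\delta$. Then for each $u\in U$ there is $v\in W_0^{1,2}(\B_R)$ with $\|\nabla v\|_2\le1$ and
$$\int_{\B_\delta}e^{\kappa u^2}d\mu\le\int_{\B_\delta}e^{\kappa v^2}d\mu .$$
\end{lemma}

\begin{proof}
Let $\rho=|x|^{-2\beta}ue^{\kappa u^2}\mathbf 1_{\B_\delta}$, which lies in some $L^p$, $p>1$, by (\ref{Lp}). If $\rho=0$, take $v=0$. Otherwise let $w\in W_0^{1,2}(\B_R)$ solve $-\Delta w=|\rho|$, and put $v=w/\|\nabla w\|_2$. By (\ref{energy}) and the hypothesis,
$$\|T\rho\|_{1,\alpha}^2\le\iint G_R(x,y)|\rho(x)||\rho(y)|\,dxdy=\|\nabla w\|_2^2 .$$
Since $\rho$ has the sign of $u$ on $\B_\delta$, it follows that
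$$\int_{\B_\delta}|\rho||u|\,dx=\langle T\rho,u\rangle\le\|\nabla w\|_2=\int_{\B_\delta}|\rho|v\,dx .$$
The convex function $s\mapsto e^{\kappa s^2}$ lies above its tangent at $s=|u(x)|$. Therefore
\[\int_{\B_\delta}\big(e^{\kappa v^2}-e^{\kappa u^2}\big)d\mu\ge2\kappa\int_{\B_\delta}|\rho|\,(v-|u|)\,dx\ge0 .\qedhere\]
\end{proof}

Fix $R>e^{2\pi A}$. By (\ref{G}), as $(x,y)\to(0,0)$ we have $G\to+\infty$ and $G_R-G\to\frac1{2\pi}\log R-A>0$. So Lemma \ref{compare} applies for all small $\delta$, and $\omega(\delta)$ is at most the right side of (\ref{disc-est}). Letting $\delta\to0$, then $\theta\to1$ and $R\to e^{2\pi A}$, we arrive at
\begin{equation}\label{upper}
\lim_{\delta\to0}\omega(\delta)\le\frac\pi ae^{1+\kappa A}.
\end{equation}

\subsection{Completion of the proof of Theorem \ref{Thm1}}

By (\ref{upper}), $S_\kappa$ is finite in both cases of Proposition \ref{alt}. \hfill$\Box$

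\subsection{Completion of the proof of Theorem \ref{Thm2}}

By Proposition \ref{alt} and (\ref{upper}), $S_\gamma$ is attained for every $\gamma\in(0,\kappa]$ once we show that
\begin{equation}\label{strict}
S_\kappa>\mu(\Omega)+\frac\pi ae^{1+\kappa A}.
\end{equation}
Using (\ref{G}), fix $\B_r\subset\Omega$ with $G\ge1$ on $\B_r\times\B_r$. Let $\epsilon>0$ be small and $\delta=\epsilon^{1/(2a)}<r$. On $\B_\delta$ define a radial coordinate $m\in[0,1)$ by
$$|x|^{2a}=\frac{\epsilon^2m}{1+\epsilon-m}.$$
Let $\nu$ be the rotation invariant probability measure on $\B_\delta$ under which $m$ is uniformly distributed. Then $d\nu=q\,d\mu$ on $\B_\delta$, where
\begin{equation}\label{q}
\frac1q=\frac\pi a\,\frac{d|x|^{2a}}{dm}=\frac\pi a\,\frac{\epsilon^2(1+\epsilon)}{(1+\epsilon-m)^2}.
\end{equation}
As $q$ is bounded, $\rho=|x|^{-2\beta}q\mathbf 1_{\B_\delta}$ lies in $L^p$ for $p<1/\beta$. Set
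$$c=\|T\rho\|_{1,\alpha},\qquad\phi=T\rho/c .$$
Since $T\rho=\int G(\cdot,y)\,d\nu(y)\ge1$ on $\B_r$, we have $c>0$ and $\phi\ge1/c$ on $\B_r$. Also $\phi\in U$, and $\int\phi\,d\nu=c$ by (\ref{T}).

To compute $c$, recall that the mean of $\log|x-y|$ over the rotations of $y$ is $\log\max\{|x|,|y|\}$. Moreover, the larger of two independent uniform variables on $[0,1]$ has density $2m$. Since $\kappa/2\pi=2a$ and $\delta^{1/2}\le\epsilon^{1/4}$, formulas (\ref{G}) and (\ref{energy}) give
\begin{equation}\label{c}
\kappa c^2=\int_0^12m\log\frac{1+\epsilon-m}{\epsilon^2m}\,dm+\kappa A+O(\epsilon^{1/4}).
\end{equation}
In particular $\kappa c^2=2\log(1/\epsilon)+O(1)$. By Jensen's inequality, (\ref{q}) and (\ref{c}),
\begin{align*}
\log\int_{\B_\delta}e^{\kappa\phi^2}d\mu&=\log\int e^{\kappa\phi^2-\log q}\,d\nu\ \ge\ \kappa c^2-\int_0^1\log q\,dm\\
&=\kappa A+\log\frac\pi a-\int_0^12m\log m\,dm\\
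&\qquad-\int_0^12(1-m)\log(1+\epsilon-m)\,dm+O(\epsilon^{1/4}).
\end{align*}
The first of the last two integrals equals $-\frac12$. The second equals $-\frac12+O(\epsilon)$, because $0\le t\log(t+\epsilon)-t\log t\le\epsilon$ for $t>0$. Hence
$$\int_{\B_\delta}e^{\kappa\phi^2}d\mu\ge\frac\pi ae^{1+\kappa A}-C\epsilon^{1/4}.$$
Outside $\B_\delta$ we use $e^{\kappa\phi^2}\ge1+\kappa\phi^2$, together with $\phi\ge1/c$ on $\B_r$ and $\mu(\B_\delta)=\pi\epsilon/a$. Altogether,
$$J_\kappa(\phi)\ge\mu(\Omega)+\frac\pi ae^{1+\kappa A}+\frac{\kappa\,\mu(\B_r)}{c^2}-C\epsilon^{1/4},$$
with $C$ independent of $\epsilon$. Since $c^2\epsilon^{1/4}\to0$, this proves (\ref{strict}).

It remains to check the norm and the regularity of a maximizer $u_0\in U$ of $J_\gamma$. Since $S_\gamma>\mu(\Omega)$, we have $u_0\ne0$. Put $\rho_0=|x|^{-2\beta}u_0e^{\gamma u_0^2}$. By convexity,
$$0\ge J_\gamma(u)-J_\gamma(u_0)\ge2\gamma\langle T\rho_0,u-u_0\rangle\qquad\text{for all }u\in U .$$
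So $u_0$ maximizes the linear form $\langle T\rho_0,\cdot\rangle$ on $U$. This form is nonzero because $\int_\Omega\rho_0u_0dx>0$. Therefore $u_0=T\rho_0/\|T\rho_0\|_{1,\alpha}$, and in particular $\|u_0\|_{1,\alpha}=1$.

By (\ref{Lp}), the right side of (\ref{pde}) with $\rho=\rho_0$ lies in $L^p(\Omega)$ for some $p>1$. The $L^p$ theory of the Dirichlet problem \cite[Chapter 9]{GT} gives $u_0\in W^{2,p}(\Omega)\subset C^0(\overline\Omega)$. That right side is then bounded outside every neighborhood of the origin. The local form of the same theory, up to the boundary, gives $u_0\in W^{2,s}_{\rm loc}(\overline\Omega\setminus\{0\})$ for all $s<\infty$. Hence $u_0\in C^1_{\rm loc}(\overline\Omega\setminus\{0\})$. \hfill$\Box$

\end{document}
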